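\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bO}{\overline{\Omega}}
\begin{document}
\title[Instability of vortex solitons with nodes]
{All but finitely many types of vortex solitons for 2D focusing NLS are unstable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider vortex solitons $e^{i(\omega t+m\theta)}\phi(r)$ of
$$iu_t+\Delta u+|u|^{p-1}u=0,\qquad x\in\R^2,$$
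with spin $m\ge1$ and with any number $k\ge0$ of nodes. We prove that there is
an absolute constant $N_*$ such that, for every $p>1$, every vortex soliton with
$m+k\ge N_*$ is linearly and orbitally unstable. Thus only finitely many pairs
$(m,k)$ can be stable for any power at all. For $p\le3$, linear instability was
known for $k=0$ and $m$ above a threshold depending on $p$. The proof needs no
uniqueness, nondegeneracy or asymptotic expansion of $\phi$. It rests on an
explicit inequality which prevents the inner rings of the vortex from
resonating with the outermost one.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}
iu_t+\Delta u+|u|^{p-1}u=0,\qquad (x,t)\in\R^2\times\R,\quad p>1.
\end{equation}
A \emph{vortex soliton} is a solution $e^{i\omega t}\varphi(x)$ with $\omega>0$ and
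$0\ne\varphi=e^{im\theta}\phi(r)\in H^1(\R^2)$, where $\phi$ is real and $m$ is a
nonzero integer. After a reflection we may take $m\ge1$. The profile solves
\begin{equation}\label{eq:B}
\phi''+\frac1r\phi'-\Bigl(\omega+\frac{m^2}{r^2}\Bigr)\phi+V\phi=0,
\qquad V=|\phi|^{p-1}.
\end{equation}
It is standard that $\phi=O(r^m)$ and $\phi'=O(r^{m-1})$ at the origin, that
$\phi$ and $\phi'$ decay exponentially, and that $\phi$ has a finite number $k$
of positive zeros, all simple. Iaia and Warchall \cite{IW} showed that every
pair $(m,k)$ occurs. The density $|\varphi|^2$ then consists of $k+1$ concentric
rings.

We call the vortex soliton \emph{linearly unstable} if
$$
\mathfrak L=i\begin{pmatrix}
\Delta-\omega+\frac{p+1}2V&\frac{p-1}2Ve^{2im\theta}\\[2pt]
-\frac{p-1}2Ve^{-2im\theta}&-\Delta+\omega-\frac{p+1}2V
\end{pmatrix},\qquad D(\mathfrak L)=H^2(\R^2;\C^2),
$$
has an eigenvalue with positive real part. We call it \emph{orbitally unstable}
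if there are $H^1$ data arbitrarily close to $\varphi$ whose solutions leave a
fixed $H^1$ neighborhood of $\{e^{i\vartheta}\varphi(\cdot-x_0)\}$. Georgiev and
Ohta \cite{GO} proved that, for standing waves of \eqref{eq:NLS} with any $p>1$,
linear instability implies orbital instability.

For $p>3$ there is a real unstable eigenvalue. This goes back to Grillakis
\cite{Gr} for radial waves and to Mizumachi \cite{M1,M2} for vortices. For
$p\le3$ the observed instability breaks the symmetry and has complex
eigenvalues \cite{FS,PW}, so it is not detected by comparing Morse indices.
Mizumachi \cite{M3} proved that for each $p$ the vortex with $k=0$ is linearly
unstable when $m\ge m_*(p)$. He showed that its single ring converges to the line
soliton and perturbed the transverse instability of the latter.

That result leaves out every vortex with nodes, and it gives no control as
$p\downarrow1$. The second point matters, because the computations of Chang,
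Gustafson, Nakanishi and Tsai \cite{CGNT} for low spins suggest that vortex
solitons become spectrally stable when $p$ is close to $1$. Spectrally stable
vortices are also found numerically for other nonlinearities \cite{PW}; see
\cite{CM} for their conditional nonlinear instability. Our main result shows
that for pure powers stability is confined to a finite list.

\begin{theorem}\label{thm1}
There is an absolute constant $N_*$ with the following property. For all $p>1$
and $\omega>0$, every vortex soliton of \eqref{eq:NLS} with spin $m\ge1$ and
$k$ nodes such that $m+k\ge N_*$ is linearly and orbitally unstable.
\end{theorem}

For $p\le3$ we also locate unstable modes. Put
\begin{equation}\label{eq:const}
\begin{gathered}
\nu=\frac{p-1}2,\qquad q=1+\nu,\qquad \kappa=\frac1{2+\nu},\qquad
\gamma=\nu\kappa=1-2\kappa,\\
\lambda_0=q^2-1=\nu(2+\nu),\qquad M=\sqrt{m^2-\kappa^2},\qquad \bar r=\sqrt2M>1.
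\end{gathered}
\end{equation}
By scaling we may assume $\omega=1/\nu$, a normalization in which the rings keep
a width of order one as $p\downarrow1$. Let $r_*$ be the largest critical point
of $r^\kappa\phi$, and let $R=\max(r_*,\bar r)$. This is the radius of the
outermost ring, up to a bounded error.

\begin{theorem}\label{thm2}
There are absolute positive constants $c$, $C$, $R_*$ such that the following
holds for $1<p\le3$ and $\omega=1/\nu$. Every vortex soliton satisfies
$m+k\le CR^{5/2}$. If $R\ge R_*$ and $j$ is a positive integer with
\begin{equation}\label{eq:j}
j^2=(1-\delta)\lambda_0(\omega R^2+M^2),\qquad R^{-9/10}\le\delta\le R^{-5/6},
\end{equation}
then $\mathfrak L$ has an eigenfunction
$(e^{i(j+m)\theta}v_+(r),e^{i(j-m)\theta}v_-(r))$ whose eigenvalue satisfies
$$
c\sqrt\delta\le\Re\lambda\le C\sqrt\delta,\qquad
\bigl|\Im\lambda+2mj/R^2\bigr|\le CR^{-1/60}\sqrt\delta .
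$$
\end{theorem}

\begin{remark}
There are at least $cR^{1/6}$ integers $j$ satisfying \eqref{eq:j}. Hence for
$p\le3$ the number of unstable eigenvalues tends to infinity with $m+k$,
uniformly in $p$.
\end{remark}

\begin{remark}
We do not compute $N_*$ and we do not decide the finitely many pairs with
$m+k<N_*$. In particular, the low spins computed in \cite{CGNT} are not covered.
The eigenvalues in Theorem \ref{thm2} are not claimed to be the most unstable.
\end{remark}

\begin{remark}
When $k$ is large, the number of rings is unbounded, and the inner ones overlap
strongly. A mode $j$ is also Doppler shifted by $2mj/r^2$, which differs from ring
to ring. The linearized operator is far from normal, so an approximate
eigenfunction on one ring need not produce an eigenvalue. We therefore choose
$j$ just below the value at which the outermost ring becomes transversally
stable. For this $j$ the energy in the frame rotating with the outermost ring
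is coercive on the whole inner region (Proposition \ref{prop:coer}).
\end{remark}

Section 2 gives pointwise bounds on the profile. It uses an Emden--Fowler energy
of the kind familiar from uniqueness theory \cite{KL}, and monotonicity of the
amplitude in the spirit of Sonin's theorem \cite[\S7.31]{Sz}. Section 3 proves the
coercivity estimate. Section 4 treats the problem with a constant Doppler
shift, which is self-adjoint as in the theory of transverse instability
\cite{RT}. Section 5 restores the true Doppler shift by a homotopy and an Agmon
estimate \cite{Ag}, and proves both theorems.

We write $\Delta_r=\partial_r^2+r^{-1}\partial_r$, and $\la\cdot,\cdot\ra$, $\|\cdot\|$
for the inner product and norm of $L^2_r=L^2((0,\infty),r\,dr)$. We put
$X=\{a: a,\,a',\,a/r\in L^2_r\}$. Except in Lemma \ref{lem:super} and the proof of
Theorem \ref{thm1}, we assume $0<\nu\le1$ and $\omega=1/\nu$. All constants $c$, $C$, including those in
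$O(\cdot)$, are absolute. We write $O(R^{-\infty})$ for a quantity which is
$O(R^{-n})$ for every $n$.

\section{The profile of a vortex soliton}
Let $w=r^\kappa\phi$ and $\rho=r^{1-\gamma}/(1-\gamma)$. A dot denotes
$d/d\rho=r^\gamma d/dr$, and a prime denotes $d/dr$. Put
$\Omega(r)=1/\nu+M^2/r^2$ and $g=r^{2\gamma}\Omega$. For any function $f$,
\begin{equation}\label{eq:EF}
\Bigl(-\Delta_r+\omega+\frac{m^2}{r^2}\Bigr)(r^{-\kappa}f)
=r^{-\kappa-2\gamma}(-\ddot f+gf).
\end{equation}
Since $V=r^{-2\gamma}|w|^{2\nu}$, we obtain
\begin{equation}\label{eq:w}
\ddot w=(g-|w|^{2\nu})w,\qquad
g'=2\kappa r^{2\gamma-1}\Bigl(1-\frac{\bar r^2}{r^2}\Bigr).
\end{equation}
Define $E=\dot w^2-gw^2+|w|^{2q}/q$. Then $E'=-g'w^2$.

\begin{lemma}\label{lem:amp}
We have $E>0$ on $(0,\infty)$. There is a unique positive function $A(r)$ with
$$A^2(\Gamma-g)=E,\qquad \text{where }\Gamma=A^{2\nu}/q.$$
It is $C^1$, and $\zeta=w^2/A^2$ lies in $[0,1]$. Moreover,
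\begin{equation}\label{eq:Gamma}
\Gamma'=\vartheta g'\qquad\text{with }0\le\vartheta\le1-\zeta .
\end{equation}
\end{lemma}
\begin{proof}
The function $E$ tends to $0$ at infinity and is $O(r^{2m-2\kappa})$ at the origin.
It increases on $(0,\bar r)$ and decreases on $(\bar r,\infty)$, so it is positive.
The map $A\mapsto A^{2q}/q-gA^2$ has positive derivative wherever it is
positive, and its value at $|w|$ is at most $E$. This defines $A$ and gives
$|w|\le A$. Differentiation gives $2(q\Gamma-g)A'/A=(1-\zeta)g'$. Hence
\eqref{eq:Gamma} holds with $\vartheta=(1-\zeta)\nu\Gamma/(\nu\Gamma+\Gamma-g)$.
\end{proof}

We set $\bO=r^{-2\gamma}\Gamma$, so that
\begin{equation}\label{eq:V}
\Omega<\bO,\qquad V\le q\bO .
\end{equation}
Let $J$ be the unbounded component of $\{r>0:\phi(r)\ne0\}$.

\begin{lemma}\label{lem:decay}
The point $r_*$ is the only critical point of $w$ in $J$. Suppose that either
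$r\ge r_1\ge\max(r_*,1)$, or $r\in J$ and $1\le r\le r_1=r_*$. Then
$$
|w(r)|^{2\nu}\le|w(r_1)|^{2\nu}\sech\bigl(\sqrt\nu\,(r-r_1)\bigr),\qquad
w(r)^2\le w(r_1)^2\sech(r-r_1).
$$
\end{lemma}
\begin{proof}
Let $\eta=w'/w$ on $J$. The inequality $E>0$ says that $V>q(\Omega-\eta^2)$. Thus
\eqref{eq:w} gives
$$\eta'+\gamma\eta/r=\Omega-V-\eta^2<-\nu(\Omega-\eta^2)\le-1+\nu\eta^2 .$$
So $\eta'<0$ wherever $\eta=0$, which proves the first claim. For $r\ge1$ we get
$\eta'<-\frac12+2\nu\eta^2$, because $\gamma\le\nu/2$. Compare $\eta$ with the
solution $-\tanh(\sqrt\nu(r-r_1))/(2\sqrt\nu)$ of the corresponding equation, and
integrate. This gives the first bound. The second follows in the same way, since
$\tanh(\sqrt\nu s)\ge\sqrt\nu\tanh s$ for $s\ge0$.
\end{proof}

From now on we use the notation
$$y=R^2/r^2,\qquad h=y-1,\qquad s=r-R,\qquad \Omega_R=\Omega(R).$$
Since $R\ge\bar r$, we have $1\le\nu\Omega_R\le3/2$.

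\begin{lemma}\label{lem:prof}
\begin{enumerate}
\item[(a)] $0\le R-r_*\le C$.
\item[(b)] $\bO\le\Omega+C/R$ for $r\ge R$, and
$\bO\le\Omega_R(1+\gamma h)+Cy/R$ for $r\le R$.
\item[(c)] For $r\ge R$,
$$\nu V\le(1+C\nu)\sech(\sqrt\nu s),\qquad
\frac1\nu-pV\ge\frac{s^2-C}{2+\nu s^2}.$$
\item[(d)] $\nu V\le(CR^3)^\nu$ for all $r$, and $m+k\le CR^{5/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $r_*<\bar r=R$. As $|w|$ decreases on $(r_*,\infty)$,
$$
w(R)^2\int_{r_*}^R|g'|\,dr\le E(R)-E(r_*)<\int_R^\infty g'w^2\,dr .
$$
By \eqref{eq:w}, $|g'|\ge2\kappa R^{2\gamma-2}|s|$ for $r<R$ and
$g'\le4\kappa R^{2\gamma-2}s$ for $r>R$. Lemma \ref{lem:decay} now gives
$(R-r_*)^2\le4\int_0^\infty s\sech s\,ds$.

(b) Lemma \ref{lem:decay} gives
$E(R)=\int_R^\infty g'w^2dr\le CR^{2\gamma-1}A(R)^2$, that is,
$(\Gamma-g)(R)\le CR^{2\gamma-1}$. By \eqref{eq:Gamma},
$(\Gamma-g)'=-(1-\vartheta)g'$. This is nonpositive for $r\ge R$, and the first
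bound follows. For $r\le R$ we have
$(g')_+\le2\kappa r^{2\gamma-1}(1-\bar r^2/R^2)$. Integrating from $r$ to $R$
and dividing by $r^{2\gamma}$, we get
$$
\bO-\Omega\le\frac{Cy^\gamma}R+\kappa\Bigl(1-\frac{\bar r^2}{R^2}\Bigr)\frac{y^\gamma-1}\gamma
\le\frac{Cy}R+\kappa\Bigl(1-\frac{\bar r^2}{R^2}\Bigr)h .
$$
It remains to note that $\Omega=\Omega_R+hM^2/R^2$ and
$\kappa(1-\bar r^2/R^2)+M^2/R^2=\gamma\Omega_R$.

(c) By (b), $\nu q\bO(R)\le1+C\nu$. The first bound follows from Lemma
\ref{lem:decay} with $r_1=R$. The second follows from the first and
$\cosh(\sqrt\nu s)\ge1+\nu s^2/2$.

(d) By \eqref{eq:Gamma}, $A$ is nondecreasing on $[\bar r,R]$, and
$|(\log A^2)'|\le|g'|/(\nu g)\le C/r$ on $[\bar r/2,\bar r]$. Hence $|w|\le CA(R)$
on $[\bar r/2,R]$. For $r\ge R$ we use Lemma \ref{lem:decay}. On $(0,\bar r/2)$ we
have $r^\gamma\le CR|g'|$, and
$$\int_0^{\bar r}|g'|w^2dr=E(\bar r)=\int_{\bar r}^\infty g'w^2dr\le CRA(R)^2 .$$
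Altogether $\|\phi\|^2=\int_0^\infty r^\gamma w^2dr\le CR^2A(R)^2$. The Pohozaev
identity reads $\|\phi'\|^2+m^2\|\phi/r\|^2=\nu\omega\|\phi\|^2=\|\phi\|^2$, so
$$\sup\phi^2\le2\|\phi'\|\,\|\phi/r\|\le\|\phi\|^2\le CR^2A(R)^2 .$$
Since $\nu A(R)^{2\nu}=\nu qR^{2\gamma}\bO(R)\le(CR)^\nu$, the bound on $V$ follows.
By convexity in $\nu$ it implies $V-1/\nu\le CR^3$. Sturm's comparison theorem,
applied to $r^{1/2}\phi$, shows that the zeros of $\phi$ are at least $cR^{-3/2}$
apart. They all lie in $(0,R)$, and $m\le C\bar r\le CR$.
\end{proof}

We record two consequences of \eqref{eq:V} and Lemma \ref{lem:prof}(b):
\begin{equation}\label{eq:V2}
\nu V\le C(1+|h|)\quad\text{for }r>0,\qquad
pV\le1/\nu+C\quad\text{for }r\ge R/2 .
\end{equation}

\section{Lower bounds for the linearized operator}
Let $(e^{i(j+m)\theta}v_+,e^{i(j-m)\theta}v_-)$ be an eigenfunction of
$\mathfrak L$ with eigenvalue $\lambda=-i\mu$. For $a=v_++v_-$ and $b=v_+-v_-$ the
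eigenvalue equation becomes
\begin{equation}\label{eq:ab}
L_+a=\Bigl(\mu-\frac{2mj}{r^2}\Bigr)b,\qquad
L_-b=\Bigl(\mu-\frac{2mj}{r^2}\Bigr)a,
\end{equation}
where
$$
L_-=-\Delta_r+\omega+\frac{m^2+j^2}{r^2}-V,\qquad L_+=L_--2\nu V .
$$
We regard $L_\pm$ as forms on $X$. Conversely, a nonzero solution $(a,b)\in X^2$
of \eqref{eq:ab} gives an $H^1$, hence $H^2$, eigenfunction of $\mathfrak L$, and
$\Re\lambda=\Im\mu$.

The next lemma is the main tool. It says that, up to a small error, $L_+$ is
bounded below at each radius by the lowest eigenvalue of a single line soliton
with the local amplitude, however strongly the rings overlap.

\begin{lemma}\label{lem:ric}
For $a\in X$,
$$
\la L_+a,a\ra\ge\int_0^\infty\Bigl(\Omega+\frac{j^2}{r^2}-q^2\bO-\varepsilon\Bigr)|a|^2r\,dr,
\qquad
\varepsilon(r)=\frac Cr\,\frac{1+M^2/r^2}{\sqrt{1+\nu M^2/r^2}} .
$$
\end{lemma}
\begin{proof}
Let $H=(1-\zeta)/(1-\zeta^\nu)$, with $H=1/\nu$ at $\zeta=1$. The concavity of
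$\zeta^\nu$ and the convexity of $\zeta^q$ give
\begin{equation}\label{eq:H}
\max(1,\zeta/\nu)\le H\le1/\nu .
\end{equation}
Define
$$
\Pi=w^2+\frac{EH}\Gamma>0,\qquad \sigma=\frac{w^2}\Pi\in[0,1],\qquad
\xi=\frac{qw\dot w}\Pi .
$$
The definitions of $E$ and $A$, together with \eqref{eq:w}, give
$$
\frac{\dot w^2}\Pi=\Gamma(1-\zeta^\nu),\qquad
\frac{w\ddot w}\Pi=\Gamma\Bigl(\sigma(1-q\zeta^\nu)-(1-\sigma)\frac\zeta H\Bigr),\qquad
\xi^2=q^2\Gamma(1-\zeta^\nu)\sigma .
$$
Let $K=d\log H/d\log\zeta=\nu\zeta^\nu/(1-\zeta^\nu)-\zeta/(1-\zeta)$. Using
$\dot E=-\dot gw^2$ and $\dot\zeta/\zeta=2\dot w/w-\dot\Gamma/(\nu\Gamma)$, we find
$$
\frac{\dot\Pi}\Pi=2\bigl(\sigma+(1-\sigma)K\bigr)\frac{\dot w}w-Z,\qquad
Z=\frac1\Gamma\Bigl(\sigma H\dot g+(1-\sigma)\Bigl(1+\frac K\nu\Bigr)\dot\Gamma\Bigr).
$$
Substituting these formulas and $|w|^{2\nu}=q\Gamma\zeta^\nu$, we obtain the identity
\begin{equation}\label{eq:id}
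\dot\xi+\xi^2+p|w|^{2\nu}
=q^2\Gamma-q\Gamma(1-\sigma)\Bigl(\nu-\frac\zeta H\Bigr)+\xi Z .
\end{equation}
The second term on the right is nonpositive by \eqref{eq:H}. Also
$|\dot\Gamma|\le(1-\zeta)|\dot g|$ and $(1-\zeta)|K|/\nu\le H+\zeta/\nu\le2H$. Hence
$$
|\xi Z|\le4qH|\dot g|\sqrt{(1-\zeta^\nu)/\Gamma}\le8|\dot g|/\sqrt{\nu\Gamma}
\le r^{2\gamma}\varepsilon .
$$
The function $\xi$ is continuous, and \eqref{eq:id} holds away from the zeros of
$w$. Thus $\xi$ is locally Lipschitz. For $f\in C_0^\infty(0,\infty)$, expanding
$\int|\dot f-\xi f|^2d\rho\ge0$ gives
$$
\int\bigl(|\dot f|^2-p|w|^{2\nu}|f|^2\bigr)d\rho
\ge-\int r^{2\gamma}(q^2\bO+\varepsilon)|f|^2d\rho .
$$
For $a=r^{-\kappa}f$ we have $r^{2\gamma}|f|^2d\rho=|a|^2r\,dr$. The lemma follows
from \eqref{eq:EF} and the density of $C_0^\infty(0,\infty)$ in $X$.
\end{proof}

From now on $R$ is large and $j$ satisfies \eqref{eq:j}, so that
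\begin{equation}\label{eq:jj}
j^2/r^2=(1-\delta)\lambda_0\Omega_R\,y,\qquad 2\le\lambda_0\Omega_R\le C,\qquad
j-m\ge cR .
\end{equation}
Put $\mu_0=2mj/R^2\le C$. Then $2mj/r^2=\mu_0+\mu_0h$. For $0\le\tau\le1$ let
$$Q_\tau(a,b)=\la L_+a,a\ra+\la L_-b,b\ra+2\tau\mu_0\Re\la ha,b\ra .$$

\begin{proposition}\label{prop:coer}
For all $a,b\in X$,
\begin{equation}\label{eq:Lpm}
\la L_+a,a\ra\ge c\la|h|a,a\ra-C\delta\|a\|^2,\qquad
\la L_-b,b\ra\ge\|b'\|^2+c\|b\|^2 .
\end{equation}
If moreover $a$ and $b$ vanish for $r\ge R+\sqrt R$, then
\begin{equation}\label{eq:Q}
Q_\tau(a,b)\ge c\la\min(|h|,1)a,a\ra+c\|b\|^2-C\delta\|a\|^2 .
\end{equation}
\end{proposition}
\begin{proof}
We use a partition $\chi_0^2+\chi_1^2+\chi_2^2=1$. Let
$\chi_2=\sin\min\{\frac\pi2,s_+/\sqrt R\}$. Let $\chi_0=0$ if $\nu\ge R^{-1/5}$, and
$\chi_0=\cos\min\{\frac\pi2,(rR^{-9/10}-1)_+\}$ otherwise. Then
$\sum\chi_i'^2\le C/R$, and
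\begin{equation}\label{eq:supp}
\min(y,1/\nu)\le R^{1/5},\qquad s\le2\sqrt R\qquad\text{on }\supp\chi_1 .
\end{equation}
In particular $\varepsilon\le CyR^{-1}\min(y,1/\nu)^{1/2}\le C\delta y$ on
$\supp\chi_1\cap(0,R]$.

We apply Lemma \ref{lem:ric} to $\chi_1a$ and drop the kinetic energy of $\chi_0a$
and $\chi_2a$. The localization formula gives $\la L_+a,a\ra\ge\la U_+a,a\ra$ with
$$U_+=\chi_1^2U_1+(\chi_0^2+\chi_2^2)U_0-C/R,$$
where
$$
U_1=\Omega+\frac{j^2}{r^2}-q^2\bO-\varepsilon,\qquad
U_0=\frac1\nu+\frac{m^2+j^2}{r^2}-pV .
$$
The potential of $L_-$ is $U_-=U_0+2\nu V\ge\Omega+j^2/r^2-q\bO$. It suffices to prove
pointwise bounds for $U_\pm$ and for the matrix with diagonal $(U_+,U_-)$ and
off-diagonal entry $\tau\mu_0h$.

\emph{Step 1: $r\le R$, on $\supp\chi_1$.}
Let $\alpha=M^2/(R^2\Omega_R)$. Then $\Omega=\Omega_R(1+\alpha h)$, and $R\ge\bar r$
means that $\alpha\le\gamma$. By Lemma \ref{lem:prof}(b) and \eqref{eq:jj},
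$$
U_1\ge k_1h-C\delta y,\qquad U_-\ge k_0+k_2h-C\delta y,\qquad
\mu_0\le\sqrt{k_3}+C/R,
$$
where
\begin{align*}
k_0&=q\nu\Omega_R,& k_1&=\Omega_R(\alpha+\lambda_0-q^2\gamma),\\
k_2&=\Omega_R(\alpha+\lambda_0-q\gamma),& k_3&=4\lambda_0\alpha\Omega_R^2 .
\end{align*}
Since $\lambda_0-q^2\gamma=2\nu-\gamma$, we have $1\le k_0,k_1,k_2\le C$. The function
$$F(\alpha)=(\alpha+\lambda_0-q^2\gamma)(\alpha+\lambda_0-q\gamma)-4\lambda_0\alpha$$
decreases on $[0,\gamma]$, because
$F'(\alpha)=2\alpha-2\lambda_0-(q^2+q)\gamma<0$. Using $\lambda_0\gamma=\nu^2$, we get
$F(\gamma)=2\nu^2(\nu-\gamma)\ge\nu^3$. Therefore
\begin{equation}\label{eq:key}
k_1k_2-k_3=\Omega_R^2F(\alpha)\ge\nu .
\end{equation}
Consider a real symmetric matrix with diagonal $(k_1h,k_0+k_2h)$ and off-diagonal
entry of modulus at most $\sqrt{k_3}\,h$. By \eqref{eq:key} its determinant is at
least $h(1+\nu h)$. Hence it is bounded below by $c(1+\nu h)\diag(h/y,1)$, and
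$$
\begin{pmatrix}U_1&\tau\mu_0h\\ \tau\mu_0h&U_-\end{pmatrix}
\ge c(1+\nu h)\diag(h/y,1)-C\delta y .
$$
By \eqref{eq:supp}, $\delta y\le\delta R^{1/5}(1+\nu h)$, and $\delta R^{1/5}$ is small.
So the right side is at least $\diag(c\min(h,1)-C\delta,\,c)$. We also have
$U_1\ge ch-C\delta$ and $U_-\ge c$.

\emph{Step 2: $\supp\chi_0$.}
Here $\nu<R^{-1/5}$ and $y\ge R^{1/5}/9$. Lemma \ref{lem:prof}(d) gives
$pV\le1/\nu+C\log R$. Since $0\le\mu_0h\le2mj/r^2$,
$$U_--\mu_0h\ge U_0-\mu_0h\ge(j-m)^2/r^2-C\log R\ge cy .$$
Steps 1 and 2 give all the required bounds for $r\le R$.

\emph{Step 3: $r\ge R$.}
Here $|h|\le\min(1,2s/R)$. Lemma \ref{lem:prof}(b) gives $U_1\ge-Cs/R-C\delta$. By
Lemma \ref{lem:prof}(c), $U_0\ge1/2$ for $s\ge C$. For $s\le C$ we have $U_0\ge-C$ and
$\chi_2^2\le C/R$. Since $\chi_2^2\ge c\min(1,s^2/R)$, and since $\chi_1=0$ for
$s\ge2\sqrt R$, Young's inequality gives
$$U_+\ge c\min(1,s^2/R)-C\delta\ge c|h|-C\delta$$
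(with new constants at each step). Next, $U_-\ge U_0\ge1/2$ for $s\ge C$, while
$U_-\ge k_0-C\delta$ for $s\le C$. This proves \eqref{eq:Lpm}. Finally,
$\mu_0|h|\le CR^{-1/4}|h|^{1/2}$ for $0\le s\le\sqrt R$, so the off-diagonal entry is
absorbed by the diagonal there. This proves \eqref{eq:Q}.
\end{proof}

\section{Spectrum of the problem with constant Doppler shift}
If $2mj/r^2$ is replaced by $\mu_0$ in \eqref{eq:ab}, then $z=\mu-\mu_0$ satisfies
$L_+a=z^2L_-^{-1}a$. Give $X^*$ the inner product
$(a,\tilde a)_*=\la L_-^{-1}a,\tilde a\ra$. Then $\|a\|_*\le C\|a\|$ and
$\|a\|^2\le\la L_-a,a\ra^{1/2}\|a\|_*$. By \eqref{eq:V2} and \eqref{eq:Lpm},
$$\la L_-a,a\ra=\la L_+a,a\ra+2\nu\la Va,a\ra\le C\la L_+a,a\ra+C'\|a\|^2 .$$
Consequently, with absolute constants $C_1,C_2>0$,
\begin{equation}\label{eq:G}
\|a'\|^2+c\|a\|^2\le\la L_-a,a\ra\le C_1\la L_+a,a\ra+C_2\|a\|_*^2 .
\end{equation}
Thus $L_+$ is a closed semibounded form in the Hilbert space $X^*$, with form domain
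$X$. Let $S$ be the associated self-adjoint operator, so that
$(Sa,\tilde a)_*=\la L_+a,\tilde a\ra$.

\begin{lemma}\label{lem:S}
The negative spectrum of $S$ consists of at most $C\delta R$ eigenvalues. The lowest
one is $-\beta^2$, with $c\sqrt\delta\le\beta\le C\sqrt\delta$.
\end{lemma}
\begin{proof}
Suppose that $\la L_+a,a\ra\le0$. By \eqref{eq:G}, $\|a\|\le C\|a\|_*$ and
$\|a'\|\le C\|a\|$. With \eqref{eq:Lpm} this gives $S\ge-C\delta$. It also follows from
\eqref{eq:Lpm} that at least half of $\|a\|^2$ comes from an interval
$I=\{|s|\le C\delta R\}$. Divide $I$ into subintervals of length at most $d_0$. If $a$
vanishes at all their endpoints, Poincar\'e's inequality gives
$\|a\|^2\le Cd_0^2\|a\|^2$. So $a=0$ when $d_0$ is a small absolute constant. Hence
every subspace on which $L_+\le0$ has dimension at most $C\delta R$.

To find a negative direction, we use the power $(p+1)/2$ of the last ring. For the
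line soliton this is the exact eigenfunction; see \cite{M3}. Let
$f=|w|^q\mathbf 1_J$, which is $C^1$ on $(0,\infty)$. On $J$,
$$\ddot f=(q^2g-p|w|^{2\nu})f+q\nu E|w|^{q-2}.$$
Since $E>0$, the function $\psi=r^{-\kappa}f$ satisfies
$L_+\psi\le(j^2/r^2-\lambda_0\Omega)\psi$ weakly. Let $\chi$ be a cutoff which equals
$1$ for $|s|\le R/4$ and $0$ for $|s|\ge R/2$, with $|\chi'|\le C/R$. Then
\eqref{eq:jj} gives
$$
\la L_+\chi\psi,\chi\psi\ra\le-2\delta\|\chi\psi\|^2
+\frac CR\int_{|s|\le R/2}(1+|s|)\psi^2r\,dr .
$$
By Lemma \ref{lem:decay}, $f^2\le f(r_*)^2\sech(r-r_*)$ in this integral, and
$|r_*-R|\le C$. On the other hand, \eqref{eq:V2} gives $\ddot w/w\ge-CR^{2\gamma}$
near $r_*$. Hence $|w|\ge|w(r_*)|/2$ for $|r-r_*|\le c$. So the last integral is at most
$C\|\chi\psi\|^2$. As $\delta R$ is large,
$$\la L_+\chi\psi,\chi\psi\ra\le-\delta\|\chi\psi\|^2\le-c\delta\|\chi\psi\|_*^2 .\qedhere$$
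\end{proof}

\section{Instability of vortex solitons}
For $0\le\tau\le1$ and $\Im z>0$, define $T_\tau(z)\colon X^2\to(X^*)^2$ by
$$
T_\tau(z)=\begin{pmatrix}L_+&\tau\mu_0h-z\\ \tau\mu_0h-z&L_-\end{pmatrix}.
$$
The system \eqref{eq:ab} is $T_1(\mu-\mu_0)(a,b)=0$. If the terms containing $V$ are
removed, $T_\tau(z)$ is diagonal in the variables $a\pm b$, with entries
$$-\Delta_r+\omega+\frac{m^2+j^2\pm2\tau mj}{r^2}\mp(\tau\mu_0+z).$$
These are invertible from $X$ to $X^*$, because $j\ne m$ and $\Im z>0$. Multiplication
by $V$ is compact from $X$ to $X^*$. Hence $T_\tau(z)$ is Fredholm of index zero. It is
norm continuous in $(\tau,z)$.

\begin{lemma}\label{lem:loc}
If $|z-i\beta|\le\beta/2$ and $T_\tau(z)$ is not invertible, then
$$\dist(z^2,\spec S)\le d:=CR^{-3/5}\sqrt\delta .$$
\end{lemma}
\begin{proof}
Let $Y=(a,b)\in\ker T_\tau(z)$ with $\|Y\|=1$, and put $\ell=R^{2/5}$.

\emph{Step 1: decay in the coercive region.}
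Pair the equation with $\Theta^2Y$, where $\Theta$ is real, bounded and Lipschitz, and
take real parts. This gives
\begin{equation}\label{eq:Ag}
Q_\tau(\Theta Y)-2\Re z\,\Re\la\Theta a,\Theta b\ra=\|\Theta'Y\|^2 .
\end{equation}
Suppose $\Theta=0$ for $s\ge7\ell$. Since $|z|\le C\sqrt\delta$ and $7\ell\le\sqrt R$,
\eqref{eq:Q} yields
$$\int\bigl(c\min(|h|,1)-C\delta\bigr)\Theta^2|Y|^2r\,dr\le\|\Theta'Y\|^2 .$$
Let $I=\{|s|\le\ell\}\cup\{s\ge6\ell\}$. Choose
$$\Theta=\exp\bigl(R^{-1/3}\min\{\ell,\dist(r,I)\}\bigr)\qquad\text{for }s\le6\ell,$$
and let $\Theta$ decrease linearly to $0$ on $6\ell\le s\le7\ell$. On $I$ we have
$\Theta\le1$ and $|\Theta'|\le1$. Outside $I$ we have $|\Theta'|\le R^{-1/3}\Theta$ and
$|h|\ge cR^{-3/5}$, which is much larger than $R^{-2/3}+\delta$. It follows that
$\int_{I^c}\Theta^2|Y|^2r\,dr\le CR^{3/5}$. Since $\Theta=\exp(R^{1/15})$ on
$D=\{s\le-2\ell\}\cup\{2\ell\le s\le5\ell\}$, we obtain
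$\|\mathbf 1_DY\|=O(R^{-\infty})$.

Let $\chi$ be a smooth cutoff which equals $1$ for $|s|\le3\ell$ and $0$ for
$|s|\ge4\ell$, with $|\chi'|+|\chi''|\le C$. Apply \eqref{eq:Ag} again, with a cutoff
supported in $D\cap\{|s|\le5\ell\}$ and equal to $1$ on $\supp\chi'$. The potentials are
bounded below there by \eqref{eq:V2}. Hence $Y'$ is $O(R^{-\infty})$ in $L^2_r$ on
$\supp\chi'$. With $\chi_+=(1-\chi)\mathbf 1_{s>0}$, we conclude that
\begin{equation}\label{eq:cut}
\|T_\tau(z)\chi Y\|+\|T_\tau(z)\chi_+Y\|=O(R^{-\infty}).
\end{equation}

\emph{Step 2: the exterior region.}
We claim that $\|\chi_+Y\|=O(R^{-\infty})$. On $\supp\chi_+$ we have $s\ge3\ell$, and
we use Lemma \ref{lem:prof}(c). If $\nu<R^{-1/5}$, then $1/\nu-pV\ge cR^{1/5}$ there,
while $|\tau\mu_0h-z|\le C$. Hence
$\Re\la T_\tau(z)\chi_+Y,\chi_+Y\ra\ge\|\chi_+Y\|^2$. If $\nu\ge R^{-1/5}$, then
$V=O(R^{-\infty})$ there. In this case we pair $T_\tau(z)\chi_+Y$ with
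$(\chi_+b,\chi_+a)$. The imaginary part of the result is
$-\Im z\,\|\chi_+Y\|^2+O(R^{-\infty})$, and $\Im z\ge c\sqrt\delta$. In both cases the
claim follows from \eqref{eq:cut}.

\emph{Step 3: comparison with $S$.}
Let $(a_1,b_1)=\chi Y$. By Steps 1 and 2 its norm is $1+O(R^{-\infty})$. On $\supp\chi$
we have $|h|\le CR^{-3/5}\le\sqrt\delta$. The second row of $T_\tau(z)\chi Y$ and
\eqref{eq:Lpm} give
$$b_1=zL_-^{-1}a_1+O(R^{-3/5})\quad\text{in }L^2_r,\qquad\|b_1\|\le C\sqrt\delta .$$
In particular $\|a_1\|\ge1/2$. The first row now gives
$$f:=L_+a_1-z^2L_-^{-1}a_1,\qquad\|f\|\le CR^{-3/5}\sqrt\delta .$$
Thus $\la L_+a_1,a_1\ra=O(\delta)$, and \eqref{eq:G} shows that $\|a_1\|_*\ge c$.

Let $d_1=\dist(z^2,\spec S)$, which is at most $C\delta$. If $d_1>0$, put
$\psi=(S-\bar z^2)^{-1}a_1$. Then $\|\psi\|_*\le\|a_1\|_*/d_1$ and
$\la L_+\psi,\psi\ra=(a_1+\bar z^2\psi,\psi)_*$. So \eqref{eq:G} gives
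$\|\psi\|\le C\|a_1\|_*/d_1$. Finally,
$$\|a_1\|_*^2=\la f,\psi\ra\le C\|f\|\,\|a_1\|_*/d_1 ,$$
and hence $d_1\le C\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The bound on $m+k$ is Lemma \ref{lem:prof}(d). Let $N\le C\delta R$ be the number of
negative eigenvalues of $S$. Since $\delta\le R^{-5/6}$,
$$Nd\le C\delta R^{2/5}\sqrt\delta\le C\delta R^{-1/60},$$
which is much smaller than $\beta^2$. Each negative eigenvalue lies within distance $d$
of the circle of radius $\varrho$ about $-\beta^2$ only for $\varrho$ in an interval of
length at most $2d$. So for some $\varrho\in(0,3Nd]$ this circle has distance greater
than $d$ from $\spec S$. Let
$$\mathcal C=\{z:\Im z>0,\ |z^2+\beta^2|=\varrho\}.$$
This closed curve surrounds $i\beta$ and lies within $CR^{-1/60}\sqrt\delta$ of it. By
Lemma \ref{lem:loc}, $T_\tau(z)$ is invertible for all $z\in\mathcal C$ and
$\tau\in[0,1]$.

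Let $\sigma_1$ be the matrix which exchanges the two components. Let $\mathcal H_\tau$ be
the operator in $L^2_r\oplus L^2_r$ defined by $\mathcal H_\tau-z=\sigma_1T_\tau(z)$, on
the set of $Y\in X^2$ for which the right side is in $L^2_r\oplus L^2_r$. Its resolvent
$T_\tau(z)^{-1}\sigma_1$ is norm continuous on $[0,1]\times\mathcal C$. Hence the Riesz
projections of $\mathcal H_\tau$ associated with $\mathcal C$ depend continuously on
$\tau$.

If $Sa=-\beta^2a$ and $a\neq0$, then $(a,i\beta L_-^{-1}a)\in\ker T_0(i\beta)$. So the
projection is nonzero for $\tau=0$, and therefore also for $\tau=1$. Thus $T_1(z)$ fails
to be invertible at some $z$ inside $\mathcal C$. Having index zero, it has a nontrivial
kernel. This solves \eqref{eq:ab} with $\mu=\mu_0+z$, and $\lambda=-i(\mu_0+z)$ has the
stated properties.
\end{proof}

To cover all powers we include the supercritical case. The argument is a form of the
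index comparison in \cite{Gr,M2}.

\begin{lemma}\label{lem:super}
If $p>3$, every vortex soliton is linearly unstable.
\end{lemma}
\begin{proof}
Take $j=0$ in \eqref{eq:ab}. Since $L_-\phi=0$, Sturm's oscillation theorem shows that
$L_-$ has exactly $k$ negative eigenvalues and that its kernel is spanned by $\phi$.
Hence $L_+=L_--2\nu V$ is negative definite on a subspace of dimension $k+1$.

The function $\psi=\phi/\nu+r\phi'$ satisfies $L_+\psi=-2\omega\phi$ and
$\la\psi,\phi\ra=(1/\nu-1)\|\phi\|^2<0$. So $\la L_+\psi,\psi\ra>0$, and $\phi^\perp$ is
the $L_+$-orthogonal complement of $\psi$. Projecting along $\psi$, we see that $L_+$ is
negative definite on a subspace of $\phi^\perp$ of dimension $k+1$.

Now consider the form $L_++\lambda^2L_-^{-1}$ on $\phi^\perp$. Its essential spectrum lies
in $[\omega,\infty)$. On the positive spectral subspace of $L_-$, which has codimension
$k$ in $\phi^\perp$, it is bounded below by $2\lambda-2\nu\sup V$. Its $(k+1)$st min-max
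value is therefore negative at $\lambda=0$ and positive for large $\lambda$, so it
vanishes at some $\lambda>0$. This gives a nonzero $a\perp\phi$ with
$L_+a+\lambda^2L_-^{-1}a\in\C\phi$. Then $a$ and $b=L_+a/(i\lambda)$ solve \eqref{eq:ab}
with $\mu=i\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $p>3$, linear instability is Lemma \ref{lem:super}. Let $p\le3$. Scaling preserves
$m$, $k$ and linear instability, so we may take $\omega=1/\nu$. Since $m+k\le CR^{5/2}$, a
large absolute constant $N_*$ forces $R\ge R_*$ and ensures that some integer $j$
satisfies \eqref{eq:j}. Theorem \ref{thm2} then gives linear instability. In both cases
orbital instability follows from \cite{GO}.
\end{proof}

\end{document}
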